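\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}

\title{Ramsey Multiplicity via Edge Density and Degree Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Ramsey multiplicity constant} $c(H)$ is the least asymptotic proportion of copies of a graph $H$ that are monochromatic in a $2$-edge-colouring of a large complete graph. Fox found graphs with $m$ edges and $c(H)\leq m^{-m/2+o(m)}$, while the best general lower bound is $2^{-O(m\log^2m)}$. We prove that, if $H$ has $n$ vertices, density $\rho=m/n^2$ and degrees lying in $L$ dyadic intervals, then $c(H)\geq\rho^{O(Lm)}$. We also construct graphs with only two distinct degrees and $c(H)\leq \rho^{(1/2-o(1))m}$ throughout the range $\rho=o(1)$. This determines the order of the extremal exponent, at every density, for graphs with boundedly many degree scales. For arbitrary graphs, we obtain $c(H)\geq 2^{-O(m\log^2(1/\rho))}$, so a logarithmic gap remains. It follows that super-exponentially small constants occur at minimum degree $\delta$ precisely when $\delta=o(\sqrt m)$.
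\end{abstract}

\section{Introduction}

Ramsey's Theorem guarantees that a positive proportion of the copies of a fixed graph $H$ are monochromatic in every red/blue colouring of the edges of a large complete graph. The limit of the smallest possible proportion is called the \emph{Ramsey multiplicity constant} of $H$ and is denoted by $c(H)$. If $H$ has $m$ edges, then a random colouring gives $c(H)\leq 2^{1-m}$. Goodman~\cite{Goodman} showed that this is tight for the triangle. Erd\H{o}s~\cite{Erdos} conjectured that it is tight for all cliques, and Burr and Rosta~\cite{BurrRosta} extended the conjecture to all graphs. Counterexamples were found by Sidorenko~\cite{Sidorenko} and, for cliques, by Thomason~\cite{Thomason}.

This raises the problem of how far below the random bound $c(H)$ can be. Fox~\cite{Fox} showed that a clique with a long pendant path can have $c(H)\leq m^{-m/2+o(m)}$, and he conjectured that $c(H)\geq 2^{-m^{1+o(1)}}$ for every graph. Conlon, Fox and Sudakov~\cite{CFS20} proved that $c(H)\geq 2^{-O(m^{4/3}\log^2m)}$. Very recently, Chen, Chen and Ma~\cite{CCM} confirmed Fox's conjecture by showing that every $d$-degenerate graph satisfies
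\begin{equation}\label{eq:CCM}
c(H)\geq 2^{-O(m(\log m+\log^2(d+2)))}.
\end{equation}
The largest possible order of $\log(1/c(H))$ is therefore between $m\log m$ and $m\log^2m$. In another recent development, Dragani\'c and Sudakov~\cite{DS} proved that $c(H)\geq 2^{-16n\Delta}$ whenever $H$ has $n$ vertices and maximum degree $\Delta$. Thus, only irregular graphs can have a super-exponentially small constant.

Our aim is to measure the effect of irregularity. We assume throughout that $H$ has at least one edge and no isolated vertices. The \emph{density} of a graph with $n$ vertices and $m$ edges is $\rho:=m/n^2$, so that $1/(4m)\leq\rho<1/2$. A \emph{degree scale} of $H$ is an interval $[2^j,2^{j+1})$, for an integer $j$, which contains the degree of some vertex. Our main lower bound is the following.

\begin{thm}\label{th:scales}
If $H$ has $m$ edges, density $\rho$ and at most $L$ degree scales, then
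\[c(H)\geq \rho^{4000Lm}.\]
\end{thm}

The same argument yields a bound which depends only on $m$ and $\rho$.

\begin{thm}\label{th:density}
If $H$ has $m$ edges and density $\rho$, then
\[c(H)\geq \rho^{10^4m\log_2(1/\rho)}.\]
\end{thm}

Theorem~\ref{th:density} recovers the general estimate $2^{-O(m\log^2m)}$, and it is stronger than \eqref{eq:CCM} whenever $\rho=m^{-o(1)}$. For graphs of small degeneracy with many degree scales, \eqref{eq:CCM} remains the better bound.

Fox's upper bound comes from the Tur\'an colouring, in which one colour forms $\chi(H)-1$ disjoint cliques of equal size; see also Fox and Wigderson~\cite{FW}. In this colouring, the proportion of monochromatic copies of $H$ is at least $\chi(H)^{-n}$. It can therefore be super-exponentially small only if the average degree of $H$ is $o(\log m)$. We show that the phenomenon persists for far denser graphs.

\begin{thm}\label{th:upper}
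For every $\varepsilon>0$ there exists $\lambda_0$ such that the following holds. If $m$ and $\delta$ are positive integers with $\sqrt m/\delta\geq\lambda_0$, then there is a disjoint union $H$ of cliques of two different orders which has minimum degree $\delta$ and satisfies $m-\delta^2<e(H)\leq m$ and
\[c(H)\leq\left(\delta/\sqrt m\right)^{(1-\varepsilon)m}.\]
The density of $H$ is between $\delta^2/(4m)$ and $\delta^2/m$.
\end{thm}

These graphs satisfy $c(H)\leq\rho^{(1/2-o(1))m}$ as $\rho\to0$. So, for each fixed $L\geq2$, Theorem~\ref{th:scales} is best possible up to the constant in the exponent. Also, Fox's bound $m^{-m/2+o(m)}$ is attained at every minimum degree of the form $m^{o(1)}$. We record two further consequences.

\begin{cor}\label{cor:main}
The following statements hold as $m\to\infty$.
\begin{enumerate}[(a)]
\item For fixed $L\geq2$, the minimum of $c(H)$ over all graphs with $m$ edges and at most $L$ degree scales is $2^{-\Theta(m\log m)}$.
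\item Let $\delta=\delta(m)$ be a positive integer. There exist graphs with at most $m$ edges, minimum degree at least $\delta$ and $c(H)=2^{-\omega(m)}$ if and only if $\delta=o(\sqrt m)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Theorem~\ref{th:scales} together with $\rho\geq1/(4m)$, and Theorem~\ref{th:upper} with $\delta=1$. The graphs in (b) have $\rho\geq\delta^2/(4m)$, so the condition $\delta=o(\sqrt m)$ is necessary by Theorem~\ref{th:density}. It is sufficient by Theorem~\ref{th:upper}.
\end{proof}

Fox's graphs have at most four degree scales, and so Corollary~\ref{cor:main}(a) settles the extremal problem in a class which contains them. We do not close the gap between $m\log m$ and $m\log^2m$ for unrestricted graphs.

It is convenient to count homomorphisms. A \emph{colouring} of a finite set $\Omega$ is a symmetric function from $\Omega\times\Omega$ to $\{\text{red},\text{blue}\}$; in particular, loops receive colours. For a colour $G$, let $t(H,G)$ be the probability that a uniformly random map from $V(H)$ to $\Omega$ sends every edge to a pair of colour $G$. By passing to blow-ups, one sees that
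\begin{equation}\label{eq:inf}
c(H)=\inf\left(t(H,\text{red})+t(H,\text{blue})\right),
\end{equation}
where the infimum is over all colourings of finite sets. Let $\mu$ be the uniform probability measure on $\Omega$, and let $N_G(x)$ be the set of points joined to $x$ in colour $G$. The \emph{density} of $G$ in $S\subseteq\Omega$ is the proportion of $S\times S$ which has colour $G$. A tuple is a \emph{$G$-clique} if the entries in any two different positions are joined in colour $G$. Logarithms are natural unless a base is indicated.

The proof of our lower bounds builds on three earlier ideas. Vertices of similar degree are embedded by an entropy version of the round-by-round procedure of Dragani\'c and Sudakov~\cite{DS}. Different degrees are linked by a tree of independent random choices; layering by degree along a tree also appears in the ``simultaneous recovery'' of Chen, Chen and Ma~\cite{CCM}. The tree itself is produced by dependent random choice~\cite{FS}.

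In Section~\ref{sec:weighted}, we state a weighted lower bound and derive Theorems~\ref{th:scales} and~\ref{th:density} from it. In Section~\ref{sec:scaffold}, we find a random tree of monochromatic cliques in an arbitrary colouring. We use it in Section~\ref{sec:embed} to prove the weighted bound. Theorem~\ref{th:upper} is proved in Section~\ref{sec:upper}, and Section~\ref{sec:conclusion} contains open problems. The appendix supplies a counting form of a theorem of Erd\H{o}s and Szemer\'edi.

\section{A Weighted Lower Bound}
\label{sec:weighted}

We begin by replacing the degrees of $H$ with rounded upper estimates. A few vertices of very large degree are allowed to exceed their estimates.

\begin{defn}
A \emph{weighting} of $H$ is a function $r:V(H)\to\{2,4,8,\dots\}$. Let $r_1<\dots<r_L$ be its values. A vertex $v$ is \emph{heavy} if $\deg(v)\geq r(v)/4$. The weighting is \emph{admissible} if there are at most $r_L/2$ heavy vertices and all of them have weight $r_L$.
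\end{defn}

\begin{prop}\label{prop:weighted}
Let $r$ be an admissible weighting of $H$ with values $r_1<\dots<r_L$, and let $p:=r_1/(100r_L)$. Then every colouring has a colour $G$ such that
\[t(H,G)\geq p^{18L\sum_{v\in V(H)}r(v)}.\]
\end{prop}

We postpone the proof and first deduce the two lower bounds.

\begin{proof}[Proof of Theorems~\ref{th:scales} and~\ref{th:density}]
Let $n$ be the number of vertices of $H$, and note that $m/n\leq\sqrt m$. Define
\[d(v):=\min\left\{\max\{\deg(v),m/n\},\sqrt m\right\}\]
and let $r(v)$ be the least power of two which is greater than $4d(v)$. Then $r(v)\leq8d(v)$, and so
\[\sum_{v}r(v)\leq 8\sum_v\left(\deg(v)+m/n\right)=24m.\]
If $v$ is heavy, then $\deg(v)>d(v)$. This forces $\deg(v)>\sqrt m=d(v)$, and hence $r(v)=r_L>4\sqrt m$. Fewer than $2\sqrt m$ vertices have degree greater than $\sqrt m$, so $r$ is admissible.

Since $r_1>4m/n$ and $r_L\leq8\sqrt m$, we have $r_L/r_1\leq2/\sqrt\rho$. As $\rho<1/2$, it follows that $p\geq\sqrt\rho/200\geq\rho^9$. By Proposition~\ref{prop:weighted} and \eqref{eq:inf},
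\[c(H)\geq\rho^{9\cdot18\cdot24\,Lm}=\rho^{3888Lm},\]
where $L$ now denotes the number of values of $r$. Vertices in the same degree scale have the same weight, which gives Theorem~\ref{th:scales}. Also,
\[L\leq1+\log_2(r_L/r_1)\leq2+\tfrac12\log_2(1/\rho)\leq\tfrac52\log_2(1/\rho),\]
which gives Theorem~\ref{th:density}.
\end{proof}

\section{Building a Scaffold}
\label{sec:scaffold}

In this section and the next, we fix a colouring of $\Omega$ and the data of Proposition~\ref{prop:weighted}. Define
\[\sigma:=\log(1/p),\qquad T:=3r_L,\qquad u_i:=p^{3(i-1)r_i},\]
and, for $i\geq2$, let $M_i:=r_i/r_{i-1}$. We do not know in advance which colour will be used to embed $H$. We therefore build cliques of both colours until one colour becomes very sparse.

\begin{defn}\label{def:scaffold}
For $1\leq i\leq L$, a random \emph{scaffold of height $i$} is the record $X$ of the random choices made in the following process. The process also defines sets $U(X),A(X)\subseteq\Omega$.
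\begin{enumerate}[(1)]
\item If $i=1$, let $U(X):=\Omega$. Otherwise, sample $M_i$ independent scaffolds of height $i-1$, called the \emph{children} of $X$. Let $U(X)$ be the intersection of the sets $A(X')$ over all children $X'$.
\item If $\mu(U(X))<u_i/2$, then the process ends and $X$ is \emph{aborted}.
\item Otherwise, let $S_0:=U(X)$ and do the following for $j=1,\dots,2r_i$. Let $G_j$ be red if $j\leq r_i$ and blue if $j>r_i$, and put
\[P_j:=\{x\in S_{j-1}:\mu(N_{G_j}(x)\cap S_{j-1})\geq p\mu(S_{j-1})\}.\]
If $\mu(P_j)<p\mu(S_{j-1})$, then the process ends and $X$ \emph{halts at} $S_{j-1}$. If not, choose $w\in P_j$ uniformly at random, call it a \emph{$G_j$-witness} of $X$, and let $S_j:=S_{j-1}\cap N_{G_j}(w)$.
\end{enumerate}
If all $2r_i$ witnesses are chosen, then $X$ is \emph{complete} and $A(X):=S_{2r_i}$. In all other cases, $A(X):=\emptyset$. The distribution of $X$ is denoted by $Q_i$.
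\end{defn}

We collect the basic properties of this process.

\begin{obs}\label{obs:scaffold}
Let $X$ be a scaffold of height $i$ which is not aborted.
\begin{enumerate}[(a)]
\item Every child $X'$ of $X$ is complete, and $A(X)\subseteq U(X)\subseteq A(X')$.
\item Every witness of $X$ is chosen uniformly from a set of measure at least $p^{3ir_i}$.
\item If $X$ is complete and $G$ is either colour, then the $G$-witnesses of $X$ form a $G$-clique in $U(X)$. Each of them is joined in colour $G$ to all of $A(X)$.
\item If $X$ halts at $S$, then $S\subseteq U(X)$ and $\mu(S)\geq p^{3ir_i}$, and some colour has density at most $2p$ in $S$.
\end{enumerate}
\end{obs}

\begin{proof}
Parts (a) and (c) follow from the definition and the fact that $U(X)\neq\emptyset$. Each set $S_j$ which is defined has measure at least $p^ju_i/2$. So, the sets in (b) and (d) have measure at least $p^{2r_i}u_i/2\geq p^{3ir_i}$. Finally, if $X$ halts at $S_{j-1}$, then the density of $G_j$ in that set is at most $\mu(P_j)/\mu(S_{j-1})+p\leq2p$.
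\end{proof}

When the process halts, we turn to the following lemma. It is a counting version of the theorems of Erd\H{o}s and Szekeres~\cite{ESzekeres} and Erd\H{o}s and Szemer\'edi~\cite{ESzemeredi}, and it is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:unbalanced}
Let $T\geq3$ and $q\geq1$ be integers and let $S\subseteq\Omega$ be non-empty. For $N=4^T$, there is a colour $G$ such that $S^T$ contains at least $(|S|/N)^T$ $G$-cliques. If some colour has density at most $q/(16T)$ in $S$, then the same conclusion holds for $N=8\binom{T+q}{q}^2$.
\end{lem}

The next lemma provides the starting point for our embedding. When $k=1$, its list of scaffolds is empty.

\begin{lem}\label{lem:root}
There exist $k\in\{1,\dots,L\}$, a colour $G$ and a random variable $Z=(X^1,\dots,X^{M_k};S)$ with the following properties.
\begin{enumerate}[(a)]
\item Each $X^a$ is a complete scaffold of height $k-1$. The set $S\subseteq\Omega$ is contained in each $A(X^a)$ and satisfies $\mu(S)\geq p^{3kr_k}$.
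\item The set $S^T$ contains at least $(p^{3r_k}|S|)^T$ $G$-cliques.
\item The distribution of $(X^1,\dots,X^{M_k})$ is pointwise at most $p^{-3kr_k}$ times the distribution of $M_k$ independent samples from $Q_{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $i$ is \emph{good} if a random scaffold $X$ of height $i$ satisfies $\E\mu(A(X))\geq p^{3ir_i}$. Let $k$ be the least index below $L$ which is not good, or let $k=L$ if there is no such index. Let $X$ be a random scaffold of height $k$. If $k\geq2$, then $k-1$ is good. Writing $X'$ for a random scaffold of height $k-1$, Jensen's Inequality gives
\[\E\mu(U(X))=\int\Prob(x\in A(X'))^{M_k}\,d\mu(x)\geq\left(\E\mu(A(X'))\right)^{M_k}\geq u_k.\]
The bound $\E\mu(U(X))\geq u_k$ also holds when $k=1$. Aborted scaffolds contribute at most $u_k/2$ to this expectation.

Suppose that $k<L$. A complete scaffold satisfies $\mu(U(X))\leq p^{-2r_k}\mu(A(X))$. Since $k$ is not good, complete scaffolds contribute at most $p^{r_k}u_k\leq u_k/4$. As $\mu(U(X))\leq1$, it follows that $X$ halts with probability at least $u_k/4$. In that event, let $S$ be the set at which it halts. We have $2p\leq r_1/(16T)$, so Observation~\ref{obs:scaffold}(d) allows us to apply Lemma~\ref{lem:unbalanced} with $q=r_1$ and
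\[N=8\binom{T+r_1}{r_1}^2\leq8\left(4er_L/r_1\right)^{2r_1}\leq p^{-3r_1}\leq p^{-3r_k}.\]

Suppose instead that $k=L$. With probability at least $u_k/2$, the scaffold is not aborted. In that event, let $S:=U(X)$ and apply Lemma~\ref{lem:unbalanced} with $N=4^T=64^{r_L}\leq p^{-3r_k}$.

In either case, there is a colour $G$ for which $S$ and the children of $X$ satisfy (a) and (b) with probability at least $u_k/8\geq p^{3kr_k}$. We obtain $Z$ by conditioning on this event, and (c) follows.
\end{proof}

\section{Embedding Along the Scaffold}
\label{sec:embed}

Our task here is to prove Proposition~\ref{prop:weighted} by constructing a random homomorphism of large entropy. All random variables take finitely many values, and $\Ent$ denotes Shannon entropy. Suppose that $F$ takes values in the support of a distribution $Q$. Its conditional relative entropy given a random variable $Y$ is
\[D_Q(F\mid Y):=-\Ent(F\mid Y)-\E\log Q(F)\geq0.\]
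We use two standard properties of this quantity.

\begin{obs}\label{obs:entropy}
The following statements hold.
\begin{enumerate}[(a)]
\item If $x$ is a random element of $\Omega$ and the random variable $W$ determines both $F$ and $Y$, then
\[\Ent(F\mid Y)-\Ent(F\mid Y,x)\leq\log|\Omega|-\Ent(x\mid W).\]
\item If $F=(F^1,\dots,F^M)$ and $J$ is uniform on $\{1,\dots,M\}$ and independent of $(F,Y)$, then
\[D_Q(F^J\mid Y)\leq\frac1MD_{Q^{\otimes M}}(F\mid Y).\]
\end{enumerate}
\end{obs}

\begin{proof}
The left side of (a) equals $\Ent(x\mid Y)-\Ent(x\mid Y,F)$. Here, $\Ent(x\mid Y)\leq\log|\Omega|$ and $\Ent(x\mid Y,F)\geq\Ent(x\mid W)$. For (b), we have $\E\log Q(F^J)=\frac1M\E\log Q^{\otimes M}(F)$ and
\[\Ent(F^J\mid Y)\geq\Ent(F^J\mid Y,J)=\frac1M\sum_{a=1}^M\Ent(F^a\mid Y)\geq\frac1M\Ent(F\mid Y).\qedhere\]
\end{proof}

Take $k$, $G$ and $Z$ from Lemma~\ref{lem:root}, and define
\[B:=18L\sigma.\]
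We choose the images $x_v\in\Omega$ of the vertices of $H$ one at a time. The \emph{cost} of $v$ is $\log|\Omega|-\Ent(x_v\mid W_v)$, where $W_v$ is the list of all random choices revealed before $x_v$. The embedding runs in stages $k,k-1,\dots,1$. Stage $k$ deals with the vertices of weight at least $r_k$, and stage $i<k$ deals with those of weight $r_i$. Every vertex embedded in stage $i$ will have cost at most $Br_i$.

Each stage has a \emph{base set} $U$ and a $G$-clique $(w_1,\dots,w_\ell)$ in $U$, which are selected as follows.

\medskip\noindent\emph{Starting stage $k$.}
Reveal $Z$. Given $Z$, let $(z_1,\dots,z_T)$ be a uniformly random $G$-clique in $S^T$. The numbers
\[\E\log|S|-\Ent(z_j\mid Z,z_1,\dots,z_{j-1}),\qquad 1\leq j\leq T,\]
are non-negative. They are non-decreasing in $j$, because the $z_j$ are exchangeable given $Z$. By Lemma~\ref{lem:root}(b), their sum is at most $3r_k\sigma T$, so each of those with $j\leq T/2$ is at most $6r_k\sigma$. Together with Lemma~\ref{lem:root}(a), this gives
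\begin{equation}\label{eq:z}
\log|\Omega|-\Ent(z_j\mid Z,z_1,\dots,z_{j-1})\leq(3k+6)r_k\sigma\leq Br_k/2\qquad\text{for }j\leq T/2.
\end{equation}
Let $U:=S$ and $\ell:=r_L$, and reveal $w_j:=z_j$ for $j\leq\ell$. Then map the heavy vertices, in any fixed order, to $z_{\ell+1},z_{\ell+2},\dots$. As there are at most $r_L/2$ of them, \eqref{eq:z} shows that each has cost at most $Br_k$. The remaining $z_j$ are never revealed.

\medskip\noindent\emph{Starting stage $i<k$.}
Let $X_i$ be a uniformly random child of $X_{i+1}$, where we write $X_k:=Z$ and regard $X^1,\dots,X^{M_k}$ as its children. The index of this child is independent of all earlier choices. By Observation~\ref{obs:scaffold}(a), $X_i$ is complete. Let $U:=U(X_i)$ and $\ell:=r_i$, and let $w_1,\dots,w_\ell$ be the $G$-witnesses of $X_i$, in the order of Definition~\ref{def:scaffold}.

\medskip\noindent\emph{The rounds of stage $i$.}
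The stage continues with rounds $j=\ell,\ell-1,\dots,1$. At the start of round $j$, each unembedded vertex $v$ belonging to the stage has the \emph{candidate set}
\[C_{v,j}:=U\cap\bigcap_{a<j}N_G(w_a)\cap\bigcap_uN_G(x_u),\]
where $u$ ranges over the neighbours of $v$ which are already embedded. We say that $v$ is \emph{ready} if
\[\E\log\left(1/\mu(C_{v,j})\right)\leq Br_i.\]
Fix a maximal independent set among the ready vertices. Map each of its vertices $v$, independently, to a uniformly random element of $C_{v,j}$. Such a vertex has cost at most $Br_i$.

\medskip
The expectation in the definition of readiness is taken over all of the randomness. Thus, the round in which a vertex is embedded is not random. The next observation shows that the process is well defined.

\begin{obs}\label{obs:witness}
In every round $j$, each candidate set $C_{v,j}$ contains $w_j$.
\end{obs}

\begin{proof}
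The point $w_j$ lies in $U$ and is joined in colour $G$ to each $w_a$ with $a<j$. An image chosen in an earlier round of the same stage lies in $N_G(w_j)$ by the definition of its candidate set. In stage $k$, the images of the heavy vertices lie in $N_G(w_j)$ because $(z_1,\dots,z_T)$ is a $G$-clique. In stage $i<k$, every image from an earlier stage lies in the base set of that stage. This set is contained in $A(X_i)$ by Lemma~\ref{lem:root}(a) and Observation~\ref{obs:scaffold}(a), and $A(X_i)\subseteq N_G(w_j)$ by Observation~\ref{obs:scaffold}(c).
\end{proof}

Consequently, the candidate sets of a vertex can be small in many rounds only if the images of its neighbours carry a lot of information about $(w_1,\dots,w_\ell)$. The next lemma bounds this information. The key point is that a neighbour from an earlier stage, despite its larger cost, contributes no more than a neighbour from the current stage.

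\begin{lem}\label{lem:sum}
Suppose that stages $k,\dots,i$ have been run and that a vertex $v$ belonging to stage $i$ is still unembedded. Then
\[\sum_{j=1}^{\ell}\E\log\left(1/\mu(C_{v,j})\right)\leq\left(\ell/2+\deg(v)\right)Br_i.\]
\end{lem}

\begin{proof}
For $i\leq h\leq k+1$, let $Y_h$ be the list of the images of those neighbours of $v$ which were embedded in stages $k,\dots,h$. In particular, $Y_{k+1}$ is empty. The set $C_{v,j}$ is determined by $Y_i$, the base set and $w_1,\dots,w_{j-1}$.

First, let $i=k$. By Observation~\ref{obs:witness},
\[\Ent(w_j\mid Z,Y_k,w_1,\dots,w_{j-1})\leq\E\log|C_{v,j}|.\]
So, the sum in question is at most $\ell\log|\Omega|-\Ent(w_1,\dots,w_\ell\mid Z,Y_k)$. We apply Observation~\ref{obs:entropy}(a) to each entry $x_u$ of $Y_k$ in the order of embedding, with $W=W_u$. This bounds the sum by
\[\ell\log|\Omega|-\Ent(w_1,\dots,w_\ell\mid Z)+\deg(v)Br_k,\]
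and the result follows from \eqref{eq:z}.

Now let $i<k$. For $i\leq h\leq k$, let $F_h$ be the list of the $r_h/r_i$ scaffolds of height $i$ which descend from $X_h$, so that $F_i=X_i$. We write $D(F_h\mid\cdot)$ for the conditional relative entropy with respect to $Q_i^{\otimes r_h/r_i}$. The height $i$ descendants of independent samples from $Q_{k-1}$ are independent samples from $Q_i$. Hence, by Lemma~\ref{lem:root}(c),
\[D(F_k\mid Y_{k+1})\leq3kr_k\sigma.\]
Let $n_h$ be the number of neighbours of $v$ embedded in stage $h$. The list $F_h$ is revealed before any of them is embedded, so Observation~\ref{obs:entropy}(a) gives
\[D(F_h\mid Y_h)\leq D(F_h\mid Y_{h+1})+n_hBr_h.\]
For $h>i$, the list $F_h$ consists of $M_h$ blocks, and $F_{h-1}$ is a uniformly random one of them. Its index is independent of $(F_h,Y_h)$. Thus, by Observation~\ref{obs:entropy}(b),
\[\frac{D(F_{h-1}\mid Y_h)}{r_{h-1}}\leq\frac{D(F_h\mid Y_h)}{r_h}.\]
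Applying the last two inequalities alternately, we get
\begin{equation}\label{eq:leak}
D(X_i\mid Y_i)\leq\left(3k\sigma+B\deg(v)\right)r_i.
\end{equation}

Next, expand $D(X_i\mid Y_i)$ by the chain rule, exposing first the children of $X_i$ and then its $2r_i$ witnesses in order. Every term of the expansion is non-negative. Consider the term belonging to $w_j$. Let $V$ be the part of $X_i$ exposed before $w_j$, and let $P$ be the set from which $w_j$ is drawn in Definition~\ref{def:scaffold}. This term equals $\E\log|P|-\Ent(w_j\mid V,Y_i)$. Since $(V,Y_i)$ determines $C_{v,j}$, Observations~\ref{obs:scaffold}(b) and~\ref{obs:witness} show that it is at least
\[\E\log\left(1/\mu(C_{v,j})\right)-3ir_i\sigma.\]
Summing over $j$ and using \eqref{eq:leak}, we conclude that
\[\sum_{j=1}^\ell\E\log\left(1/\mu(C_{v,j})\right)\leq\left(3i\sigma\ell+3k\sigma+B\deg(v)\right)r_i.\]
This suffices, as $3i\sigma\ell+3k\sigma\leq6L\sigma\ell\leq B\ell/2$.
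\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
We claim that every vertex is embedded. Suppose that $v$ belongs to stage $i$ and is unembedded at the end of that stage. Then $v$ is not heavy, so $\deg(v)<r(v)/4\leq\ell/4$. Whenever $v$ is ready, the maximality of the independent set ensures that a new neighbour of $v$ is embedded. Thus, $v$ fails to be ready in at least $\ell-\deg(v)$ rounds, and so
\[\sum_{j=1}^\ell\E\log\left(1/\mu(C_{v,j})\right)\geq(\ell-\deg(v))Br_i>\left(\ell/2+\deg(v)\right)Br_i.\]
This contradicts Lemma~\ref{lem:sum} and proves the claim.

The map $v\mapsto x_v$ sends every edge of $H$ to a pair of colour $G$. Indeed, the heavy vertices are mapped to a $G$-clique. Any other edge has an endpoint which is embedded in a round that starts after its other endpoint has been embedded.

Each vertex $v$ has cost at most $Br(v)$. If $n$ is the number of vertices of $H$, then the chain rule gives
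\[\log\left(|\Omega|^nt(H,G)\right)\geq\Ent\left((x_v)_{v\in V(H)}\right)\geq\sum_v\Ent(x_v\mid W_v)\geq n\log|\Omega|-B\sum_vr(v).\]
Since $B=18L\log(1/p)$, the proposition follows.
\end{proof}

\section{Disjoint Cliques with Few Monochromatic Copies}
\label{sec:upper}

We now turn to upper bounds. As in Fox's construction~\cite{Fox}, a large clique in $H$ rules out blue copies altogether. Instead of using a disjoint union of red cliques, we take the red graph to be a sparse random graph. The other components of $H$ then pay a small factor for every edge, rather than for every vertex. Let $H(a,s,k)$ be the disjoint union of one copy of $K_a$ and $k$ copies of $K_s$.

\begin{lem}\label{lem:random}
Let $s\geq2$ and $k\geq1$ be integers and let $0<p\leq1/2$. If $a$ is an integer with $a\geq8s\log(1/p)/p$, then
\[c(H(a,s,k))\leq(4p)^{k\binom s2}.\]
\end{lem}

\begin{proof}
Let $\Omega$ have size $N:=\lceil p^{-s}\rceil\leq p^{-s-1}$. Colour every loop red. Colour each other pair red with probability $p$ and blue otherwise, independently. The entries of a blue clique must be distinct, so
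\[\Prob\left(t(K_a,\text{blue})>0\right)\leq N^ae^{-p\binom a2}\leq\left(p^{-s-1}e^{-pa/4}\right)^a\leq p^{(s-1)a}\leq\frac14.\]

Next, take a uniformly random tuple in $\Omega^s$, and let $\xi$ be the number of its entries which repeat an earlier entry. Given the tuple, the probability that it is a red clique is
\[p^{\binom{s-\xi}2}\leq p^{\binom s2-(s-1)\xi}.\]
Whatever the first $i$ entries are, the next one is a repeat with probability at most $i/N$. Therefore,
\[\E\,t(K_s,\text{red})\leq p^{\binom s2}\prod_{i=1}^{s-1}\left(1+\frac{i}{Np^{s-1}}\right)\leq p^{\binom s2}\prod_{i=1}^{s-1}(1+p)^i\leq(2p)^{\binom s2}.\]
By Markov's Inequality, $t(K_s,\text{red})\leq2(2p)^{\binom s2}\leq(4p)^{\binom s2}$ with probability at least $1/2$.

Fix a colouring which satisfies this inequality and has $t(K_a,\text{blue})=0$. Homomorphism densities are multiplicative over components. Hence, the blue density of $H(a,s,k)$ is zero and its red density is at most $t(K_s,\text{red})^k$. The result follows from \eqref{eq:inf}.
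\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\lambda:=\sqrt m/\delta$, which we may assume to be large. Define
\[s:=\delta+1,\qquad p:=\frac{\log^2\lambda}{\lambda},\qquad a:=\left\lfloor\sqrt{m/\log\lambda}\right\rfloor,\qquad k:=\left\lfloor\frac{m-\binom a2}{\binom s2}\right\rfloor\]
and $H:=H(a,s,k)$. Since $s\leq2\delta$ and $\log(1/p)\leq\log\lambda$, we have
\[s<\frac{8s\log(1/p)}p\leq\frac{16\sqrt m}{\log\lambda}\leq a.\]
So, $H$ has minimum degree $\delta$ and Lemma~\ref{lem:random} applies. Also, $\binom s2\leq\delta^2=m/\lambda^2$. Thus, $m-\delta^2<e(H)\leq m$ and
\[k\binom s2\geq\left(1-\frac1{\log\lambda}-\frac1{\lambda^2}\right)m.\]
For $\lambda$ sufficiently large in terms of $\varepsilon$, we obtain
\[c(H)\leq\left(\frac{4\log^2\lambda}\lambda\right)^{k\binom s2}\leq\lambda^{-(1-\varepsilon)m}.\]
Finally, the number of vertices of $H$ is at most $2e(H)/\delta$ and at least $ks=2k\binom s2/\delta\geq m/\delta$. This gives the stated bounds on the density.
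\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorems~\ref{th:density} and~\ref{th:upper} leave a factor of $\log(1/\rho)$ between the two exponents. We expect that the construction has the right order.

\begin{conj}\label{conj}
There is an absolute constant $C$ such that every graph $H$ with $m$ edges and density $\rho$ satisfies $c(H)\geq\rho^{Cm}$.
\end{conj}

This would imply that the minimum of $c(H)$ over all graphs with $m$ edges is $2^{-\Theta(m\log m)}$. The factor $L$ in our argument comes from the size of a scaffold. A scaffold of height $i$ has $2r_i$ witnesses on each of its $i$ levels, and a vertex embedded above it must be joined in the correct colour to all of them. The many independent copies on each level are what give \eqref{eq:leak}, and we do not know how to share them between levels.

Even for disjoint unions of cliques of two different orders, our bounds agree only up to a constant factor in the exponent.

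\begin{ques}
For fixed $L\geq2$, does every graph with $m$ edges, density $\rho$ and at most $L$ degree scales satisfy $c(H)\geq\rho^{(1/2+o(1))m}$ as $\rho\to0$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BurrRosta} S.~A. Burr and V.~Rosta. On the Ramsey multiplicities of graphs---problems and recent results. \emph{J. Graph Theory}, 4:347--361, 1980.

\bibitem{CCM} S.~Chen, Y.~Chen and X.~Ma. Folding theory and two Ramsey problems. arXiv:2612.50012.

\bibitem{CFS20} D.~Conlon, J.~Fox and B.~Sudakov. Short proofs of some extremal results III. \emph{Random Structures Algorithms}, 57:958--982, 2020.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov. Ramsey numbers of sparse graphs: the power of many cliques. arXiv:2612.02430.

\bibitem{Erdos} P.~Erd\H{o}s. On the number of complete subgraphs contained in certain graphs. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:459--464, 1962.

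\bibitem{ESzekeres} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{ESzemeredi} P.~Erd\H{o}s and E.~Szemer\'edi. On a Ramsey type theorem. \emph{Period. Math. Hungar.}, 2:295--299, 1972.

\bibitem{Fox} J.~Fox. There exist graphs with super-exponential Ramsey multiplicity constant. \emph{J. Graph Theory}, 57:89--98, 2008.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{FW} J.~Fox and Y.~Wigderson. Ramsey multiplicity and the Tur\'an coloring. \emph{Adv. Comb.}, 2023. arXiv:2207.07775.

\bibitem{Goodman} A.~W. Goodman. On sets of acquaintances and strangers at any party. \emph{Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{Sidorenko} A.~F. Sidorenko. Cycles in graphs and functional inequalities. \emph{Math. Notes}, 46:877--882, 1989.

\bibitem{Thomason} A.~Thomason. A disproof of a conjecture of Erd\H{o}s in Ramsey theory. \emph{J. London Math. Soc. (2)}, 39:246--255, 1989.

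\end{thebibliography}

\appendix

\section{Counting Cliques in Unbalanced Colourings}
\label{app}

For completeness, we prove Lemma~\ref{lem:unbalanced} by applying the argument of Erd\H{o}s and Szemer\'edi~\cite{ESzemeredi} to a random sample. We use the bound of Erd\H{o}s and Szekeres~\cite{ESzekeres}: every red/blue colouring of the edges of a complete graph on $\binom{T+q-2}{q-1}$ vertices contains a red $K_T$ or a blue $K_q$.

\begin{proof}[Proof of Lemma~\ref{lem:unbalanced}]
Sample $N$ independent uniform points of $S$. They induce a colouring of the edges of the complete graph on the index set $\{1,\dots,N\}$. It suffices to show that this colouring contains a monochromatic $K_T$ with probability at least $1/2$. Indeed, for some colour $G$, a uniformly random element of $S^T$ is then a $G$-clique with probability at least $\frac14\binom NT^{-1}\geq N^{-T}$. If $N=4^T$, then there is always a monochromatic $K_T$.

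For the second statement, put $\eta:=q/(16T)$, $b:=\binom{T+q}q$ and $N:=8b^2$. By symmetry, we may assume that red has density at most $\eta$ in $S$. With probability at least $1/2$, the sample has at most $2\eta\binom N2$ red edges. In that event, the set $I$ of indices of red degree at most $4\eta N$ has size at least $N/2$.

Let $K$ be a largest blue clique in $I$. We may assume that $|K|<T$. The red degrees of the elements of $K$ sum to at most $4\eta NT=qN/4$, so at most $N/4$ indices have $q$ or more red neighbours in $K$. This leaves at least $N/4-T\geq b^2$ indices in $I\setminus K$ with fewer than $q$ red neighbours in $K$. There are at most $b$ subsets of $K$ of size less than $q$. Hence, some $b$ of these indices have the same red neighbourhood $J$ in $K$, where $|J|<q$.

A blue $K_q$ among these $b$ indices, together with $K\setminus J$, would form a blue clique in $I$ larger than $K$. So, by the Erd\H{o}s--Szekeres bound, they contain a red $K_T$.
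\end{proof}

\end{document}
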